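\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Short proofs of two weight norm inequalities]{Short proofs of two weight norm inequalities for vector-valued operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two characterizations, due to Cascante and Ortega, of the boundedness of a positive dyadic operator from $L^p(\sigma)$ to $L^q_{l^s}(\mu)$, $q<p$. The only result taken from harmonic analysis is the dyadic maximal inequality. The dual testing condition in the first characterization turns out to be redundant.
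\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the boundedness of a sequence-valued dyadic operator between two weighted spaces in the range $q<p$. Fix positive locally finite Borel measures $\mu,\sigma$ on $\R^n$ and numbers $\lambda_Q\geq0$, indexed by the family $\D$ of dyadic cubes, and put
$$T(f)=\Big(\lambda_Q\Big(\int_Q f\,d\sigma\Big)\chi_Q\Big)_{Q\in\D}.$$
The problem is to decide when the estimate
\begin{equation}\label{main}
\|T(f)\|_{L^q_{l^s}(\mu)}:=\Big\|\Big(\sum_{Q\in\D}\lambda_Q^s\Big(\int_Qf\,d\sigma\Big)^s\chi_Q\Big)^{1/s}\Big\|_{L^q(\mu)}\leq C\|f\|_{L^p(\sigma)}
\end{equation}
holds for all $f\geq0$, with a supremum in place of the sum if $s=\infty$.

For $p\leq q$ the answer is given by testing conditions on single cubes. See \cite{NTV} and \cite{LSU} for $s=1$, \cite{Sawyer} for $s=\infty$, and \cite{CO09}, \cite{Scurry} and \cite{H1} for intermediate values of $s$.

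For $1<q<p$ and $s=1$, the problem was solved in terms of Wolff potentials in \cite{COV} and \cite{Tanaka}, and in terms of testing along sparse families by T.S. H\"anninen, T.P. Hyt\"onen and K. Li in \cite{HHL}. The case $s=\infty$ is treated in \cite{HHL} and \cite{Hthesis}. For general $s$, C. Cascante and J.M. Ortega obtained two characterizations, Theorems 1.1 and 1.2 of \cite{CO} (we use the numbering of the arXiv version). Our purpose is to give simpler proofs of both.

The statements require some notation. A family ${\mathcal S}\subset\D$ is $\nu$-sparse if there are pairwise disjoint measurable sets $E_S\subset S$ with $\nu(E_S)\geq\nu(S)/2$ for $S\in{\mathcal S}$. The formal adjoint of $T$ is
$$T^*(g)=\sum_{Q\in\D}\lambda_Q\Big(\int_Qg_Q\,d\mu\Big)\chi_Q.$$
A sequence of real numbers $g=(g_Q)_Q$ is identified with $(g_Q\chi_Q)_Q$. Given $\G\subset\D$ and $G\in\G$, the sequence $g_G$ keeps the entry $g_Q$ when $G$ is the smallest cube of $\G$ containing $Q$, and has zeros elsewhere. Terms with a vanishing denominator are omitted, and $0^0=1$. The letters $C,C_1,C_2,K$ denote best constants, possibly infinite.

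\begin{thm}\label{thm:testing}
Let $1<q<p<\infty$, $1\leq s\leq\infty$ and $1/r=1/q-1/p$. Then \eqref{main} is equivalent to the following pair of conditions.
\begin{enumerate}
\item[(i)] For every $\mu$-sparse family $\G$ and every real sequence $g$,
$$\Bigg\|\Bigg\{\frac{\|T^*(g_G)\|_{L^{p'}(\sigma)}}{\mu(G)^{1/q'}\|g_G\|_{L^\infty_{l^{s'}}(\mu)}}\Bigg\}_{G\in\G}\Bigg\|_{l^r}\leq C_1.$$
\item[(ii)] For every $\sigma$-sparse family $\F$ and all $\beta_F\geq0$,
$$\Big\|\sum_{F\in\F}\frac{\beta_F}{\sigma(F)^{1/p}}T(\chi_F)\Big\|_{L^q_{l^s}(\mu)}\leq C_2\Big(\sum_{F\in\F}\beta_F^p\Big)^{1/p}.$$
\end{enumerate}
More precisely,
$$C\leq4p'C_2,\qquad C_2\leq2pC,\qquad C_1\leq2q'C.$$
Thus $C\approx C_1+C_2$, and {\rm(ii)} alone is already equivalent to \eqref{main}.
\end{thm}

\begin{thm}\label{thm:sets}
Let $1<p<\infty$, $0<q<p$ and $q\leq s\leq\infty$, and write $\tilde p=p/q$, $\tilde s=s/q$. Suppose that $\mu$ has no point masses. Then \eqref{main} holds if and only if
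\begin{equation}\label{sets}
\Big\|\sum_{Q\in\D}\frac{(\lambda_Q\sigma(Q))^q\mu(Q)^{1/\tilde s}\mu(E_Q)^{1/\tilde s'}}{\sigma(Q)}\chi_Q\Big\|_{L^{\tilde p'}(\sigma)}\leq K
\end{equation}
uniformly over all families of pairwise disjoint $\mu$-measurable sets $E_Q\subset Q$. More precisely,
$$(p')^{-q}C^q\leq K\leq2\tilde p'C^q.$$
\end{thm}

In \cite{CO}, the sufficiency in Theorem \ref{thm:testing} is proved, for $s>q$, by the parallel stopping cubes method of \cite{H1}. One dualizes, builds a stopping family for each of the two functions, splits the pairing in two, and localizes the functions in each half. The necessity uses an $L^p$ version of Pythagoras' theorem from \cite{HH}. Here the sufficiency follows from one pointwise inequality, \eqref{pointwise}, with a single stopping family and no duality. The Pythagoras theorem is not needed either.

The proof of Theorem \ref{thm:sets} in \cite{CO} passes through Carleson sequences, and so rests on two further theorems. One is the endpoint duality of discrete Littlewood--Paley spaces, whose harder half is quoted from I.E. Verbitsky \cite[Theorem 4]{V}. The other is the equivalence of Carleson and sparse coefficients. The latter goes back to \cite{Dor} and \cite{V}, and is proved in \cite{CO} by extending a limiting construction of \cite{LN}. It has since been obtained for general sets, by separation in \cite{H2} and by network flows in \cite{HL}. The characterization is also revisited in \cite{HV1}, where $q<1$ and the duality is again quoted from \cite{V}.

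Our proof uses neither of these two theorems, and no Carleson condition appears in it. We compare the norm of $T(f)$ directly with a sum over disjoint sets. One inequality comes from a telescoping sum. For the other, we cut finitely many sets in explicit proportions. The origins of these elementary devices are given in Remarks \ref{rem:credit1} and \ref{rem:credit2}.

Section \ref{prelim} collects what we need about the maximal function. Theorem \ref{thm:testing} is proved in Section \ref{sec:testing}. Theorem \ref{thm:sets} is proved in Section \ref{sec:sets}, which ends with a version for measures with point masses.

\section{Some preliminary facts}\label{prelim}

For a locally finite Borel measure $\nu$ and $h\geq0$, write $\av{h}^\nu_Q=\nu(Q)^{-1}\int_Qh\,d\nu$, taken to be $0$ if $\nu(Q)=0$, and $M_\nu h=\sup_{Q\in\D}\av{h}^\nu_Q\chi_Q$. An average without a superscript refers to $\sigma$. Besides H\"older's inequality and its converse, we use the dyadic maximal inequality of Doob (see, for instance, \cite[Section 2]{HHL}):
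\begin{equation}\label{doob}
\|M_\nu h\|_{L^u(\nu)}\leq u'\|h\|_{L^u(\nu)},\qquad1<u<\infty.
\end{equation}
Since $\av{h}_Q\leq M_\sigma h$ on $Q$, we also have
\begin{equation}\label{power}
\av{h}_Q^\theta\leq\av{(M_\sigma h)^\theta}_Q,\qquad\theta>0,
\end{equation}
where $\theta$ is an exponent. The following consequence of \eqref{doob} is standard.

\begin{lem}\label{lem:sparse}
Let ${\mathcal S}$ be $\nu$-sparse and $1<u<\infty$. For $h\geq0$ and $\beta_S\geq0$,
\begin{align}
\Big(\sum_{S\in{\mathcal S}}(\av{h}^\nu_S)^u\nu(S)\Big)^{1/u}&\leq2u'\|h\|_{L^u(\nu)},\label{emb}\\
\Big\|\sum_{S\in{\mathcal S}}\frac{\beta_S}{\nu(S)^{1/u}}\chi_S\Big\|_{L^u(\nu)}&\leq2u\|\beta\|_{l^u}.\label{dualemb}
\end{align}
\end{lem}

\begin{proof}
The sum in \eqref{emb} is at most $2\sum_S\int_{E_S}(M_\nu h)^ud\nu\leq2\|M_\nu h\|^u_{L^u(\nu)}$, and \eqref{doob} applies. The integral of the function in \eqref{dualemb} against $h\geq0$ is $\sum_S\beta_S\av{h}^\nu_S\nu(S)^{1/u'}$. By H\"older's inequality and \eqref{emb} for the exponent $u'$, this is at most $2u\|\beta\|_{l^u}\|h\|_{L^{u'}(\nu)}$.
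\end{proof}

Finally, we reduce to finitely many cubes. Given $0\leq f\in L^p(\sigma)$, let $\Q$ range over the finite families of cubes $Q$ with $\lambda_Q\int_Qf\,d\sigma>0$. Let $T_\Q(f)$ be $T(f)$ with the coordinates outside $\Q$ replaced by zero. By monotone convergence,
\begin{equation}\label{finite}
\|T(f)\|_{L^q_{l^s}(\mu)}=\sup_\Q\|T_\Q(f)\|_{L^q_{l^s}(\mu)}.
\end{equation}

\section{A proof based on one family of stopping cubes}\label{sec:testing}

\subsection{Proof of Theorem \ref{thm:testing}}

\begin{proof}
We treat the necessity first, so let $C<\infty$. Applying \eqref{main} to $f=\sum_F\beta_F\sigma(F)^{-1/p}\chi_F$ and using \eqref{dualemb}, we get $C_2\leq2pC$.

For (i), note that if $f$ and the sequence of functions $\gamma$ are nonnegative, then
$$\int f\,T^*(\gamma)\,d\sigma=\int\sum_QT(f)_Q\,\gamma_Q\,d\mu\leq C\|f\|_{L^p(\sigma)}\|\gamma\|_{L^{q'}_{l^{s'}}(\mu)}.$$
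Hence $\|T^*(\gamma)\|_{L^{p'}(\sigma)}\leq C\|\gamma\|_{L^{q'}_{l^{s'}}(\mu)}$. Since $T^*$ is positive, we may take $g\geq0$ in (i). Put
$$\gamma^G=\frac{g_G}{\mu(G)^{1/q'}\|g_G\|_{L^\infty_{l^{s'}}(\mu)}},\qquad\tau_G=\|T^*(\gamma^G)\|_{L^{p'}(\sigma)},$$
so that $\|\gamma^G(x)\|_{l^{s'}}\leq\mu(G)^{-1/q'}\chi_G(x)$ for $\mu$-almost every $x$. Let $\beta_G\geq0$. Using in turn $\|\cdot\|_{l^{p'}}\leq\|\cdot\|_{l^1}$, the bound for $T^*$, and \eqref{dualemb}, we obtain
\begin{align*}
\|(\beta_G\tau_G)_G\|_{l^{p'}}&\leq\Big\|T^*\Big(\sum_G\beta_G\gamma^G\Big)\Big\|_{L^{p'}(\sigma)}\\
&\leq C\Big\|\sum_G\frac{\beta_G}{\mu(G)^{1/q'}}\chi_G\Big\|_{L^{q'}(\mu)}\leq2q'C\|\beta\|_{l^{q'}}.
\end{align*}
As $1/p'=1/q'+1/r$, the converse of H\"older's inequality gives $\|\tau\|_{l^r}\leq2q'C$. This proves $C_1\leq2q'C$.

For the sufficiency, assume only (ii), and fix $f$ and $\Q$ as in \eqref{finite}. Go through the cubes of $\Q$ from largest to smallest, and select $Q$ if $\av{f}_Q>2\av{f}_F$ for every cube $F\supsetneq Q$ already selected. In particular, the maximal cubes of $\Q$ are selected. Let $\F$ be the family of selected cubes.

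For $F\in\F$, the maximal selected cubes $F'\subsetneq F$ are disjoint, and
$$\sum_{F'}\sigma(F')\leq\frac1{2\av{f}_F}\sum_{F'}\int_{F'}f\,d\sigma\leq\frac{\sigma(F)}2.$$
The sets $F\setminus\bigcup F'$, $F\in\F$, are pairwise disjoint, so $\F$ is $\sigma$-sparse.

Each $Q\in\Q$, selected or not, lies in some $F\in\F$ with $\av{f}_Q\leq2\av{f}_F$. For this $F$ we have $T(f)_Q=\av{f}_Q\,T(\chi_F)_Q$. Therefore, in every coordinate and at every point,
\begin{equation}\label{pointwise}
T_\Q(f)\leq2\sum_{F\in\F}\av{f}_F\,T(\chi_F).
\end{equation}
Condition (ii) with $\beta_F=\av{f}_F\,\sigma(F)^{1/p}$, followed by \eqref{emb}, now gives
$$\|T_\Q(f)\|_{L^q_{l^s}(\mu)}\leq2C_2\Big(\sum_{F\in\F}\av{f}_F^p\,\sigma(F)\Big)^{1/p}\leq4p'C_2\|f\|_{L^p(\sigma)}.$$
By \eqref{finite}, $C\leq4p'C_2$.
\end{proof}

\begin{rem}
Inequality \eqref{pointwise} uses only the coordinates $Q\subset F$ of $T(\chi_F)$. So the proof also covers the localized form of (ii) noted in \cite{CO}, in which the other coordinates are deleted.
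\end{rem}

\begin{rem}\label{rem:credit1}
The argument for the necessity of (i) is that of \cite[Proposition 3.1]{HHL} and \cite{CO}, with \eqref{dualemb} in place of the Pythagoras theorem. The selected cubes are the classical principal cubes of Muckenhoupt and Wheeden. For $s=1$ and $s=\infty$, related reformulations of \eqref{main}, in which $f$ is replaced by a general sum $\sum_Qa_Q\chi_Q$, appear in \cite[Section 3]{HV2}. The redundancy of (i) says nothing about the dual condition of \cite{HHL}: in (ii), unlike in the direct condition of that paper, the sum over $F$ stands inside the norm.
\end{rem}

\section{A proof based on a telescoping sum}\label{sec:sets}

The absence of point masses enters only through the following classical fact, which goes back to Sierpi\'nski.

\begin{lem}\label{lem:cut}
Suppose that $\mu$ has no point masses. Let $H$ be a bounded Borel set, and let $w_1,\dots,w_N\geq0$ have sum at most $1$. Then $H$ has disjoint Borel subsets of measures $w_1\mu(H),\dots,w_N\mu(H)$.
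\end{lem}

\begin{proof}
Take a Borel injection $\phi:H\to[0,1]$, for instance by rescaling $H$ into $[0,1)^n$ and interlacing the binary digits of the coordinates. The distribution function $m(u)=\mu(\{x\in H:\phi(x)\leq u\})$ has no jumps, so it increases continuously from $0$ to $\mu(H)$ on $[0,1]$. Choose $0=u_0\leq u_1\leq\dots\leq u_N$ with $m(u_j)=(w_1+\dots+w_j)\mu(H)$, and take the sets $\{u_{j-1}<\phi\leq u_j\}$.
\end{proof}

The next lemma is a finite form of \cite[Lemma 4.6]{CO}, with absolute constants. Its direct proof replaces the two theorems on Carleson sequences mentioned in the introduction.

\begin{lem}\label{lem:key}
Let $1\leq t\leq\infty$, let $\Q\subset\D$ be finite, and let $a_Q>0$ for $Q\in\Q$. Put $A(x)=\|(a_Q\chi_Q(x))_{Q\in\Q}\|_{l^t}$. For a family $E$ of pairwise disjoint measurable sets $E_Q\subset Q$, put
$$\Sigma(E)=\sum_{Q\in\Q}a_Q\,\mu(Q)^{1/t}\mu(E_Q)^{1/t'}.$$
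\begin{enumerate}
\item[(a)] For every $E$, $\Sigma(E)\leq2\int A\,d\mu$.
\item[(b)] If $\mu$ has no point masses, then $\int A\,d\mu\leq\Sigma(E)$ for some $E$.
\end{enumerate}
\end{lem}

\begin{proof}
All cubes below belong to $\Q$. If $t=1$, then $\Sigma(E)=\int A\,d\mu$ for every $E$, so let $t>1$.

(a) For $t=\infty$, integrate the inequality $\sum_Qa_Q\chi_{E_Q}\leq A$. For $t<\infty$, put
$$A_Q=\Big(\sum_{R\supseteq Q}a_R^t\Big)^{1/t},\qquad B_Q=\Big(\sum_{R\supsetneq Q}a_R^t\Big)^{1/t}.$$
The cubes containing a given point form a chain, along which the differences $A_Q-B_Q$ telescope. Also, $A_Q\leq A$ on $Q$. Hence
\begin{equation}\label{telescope}
\sum_Q(A_Q-B_Q)\chi_Q=A,\qquad\sum_QA_Q\chi_{E_Q}\leq A.
\end{equation}
By the mean value theorem, $a_Q^t=A_Q^t-B_Q^t\leq t(A_Q-B_Q)A_Q^{t-1}$. Together with Young's inequality $x^{1/t}y^{1/t'}\leq x/t+y/t'$, this gives
\begin{align*}
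a_Q\,\mu(Q)^{1/t}\mu(E_Q)^{1/t'}&\leq\big(t(A_Q-B_Q)\mu(Q)\big)^{1/t}\big(A_Q\,\mu(E_Q)\big)^{1/t'}\\
&\leq(A_Q-B_Q)\mu(Q)+A_Q\,\mu(E_Q).
\end{align*}
Summing over $Q$ and using \eqref{telescope}, we obtain (a).

(b) Partition $\bigcup_QQ$ into finitely many cells, two points being in the same cell when they lie in the same cubes. We define functions $w_Q\geq0$, constant on each cell and zero outside $Q$. For $t<\infty$, let $w_Q=(a_Q/A)^t$ on $Q$. For $t=\infty$, on each cell let $w_Q=1$ for one cube $Q$ that contains the cell and has $a_Q=A$ there, and let $w_Q=0$ for the other cubes. In both cases
$$\sum_Qw_Q\leq1,\qquad A=\sum_Qa_Qw_Q^{1/t'}.$$
H\"older's inequality on each $Q$ then yields
\begin{equation}\label{fractional}
\int A\,d\mu\leq\sum_Qa_Q\,\mu(Q)^{1/t}\Big(\int w_Q\,d\mu\Big)^{1/t'}.
\end{equation}
By Lemma \ref{lem:cut}, each cell $H$ contains disjoint pieces, one for each $Q\supset H$, of measures $\int_Hw_Q\,d\mu$. Let $E_Q$ be the union of the pieces assigned to $Q$. These sets are pairwise disjoint, $E_Q\subset Q$, and $\mu(E_Q)=\int w_Q\,d\mu$. So the right side of \eqref{fractional} is $\Sigma(E)$.
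\end{proof}

\subsection{Proof of Theorem \ref{thm:sets}}

\begin{proof}
Given pairwise disjoint sets $E_Q\subset Q$, let $W_E$ be the function inside the norm in \eqref{sets}, and put $c_Q=(\lambda_Q\sigma(Q))^q\mu(Q)^{1/\tilde s}\mu(E_Q)^{1/\tilde s'}$. Then
$$\int hW_E\,d\sigma=\sum_{Q\in\D}c_Q\av{h}_Q,\qquad h\geq0.$$
For $f$ and $\Q$ as in \eqref{finite}, we use Lemma \ref{lem:key} with $t=\tilde s$ and $a_Q=(\lambda_Q\int_Qf\,d\sigma)^q$. With this choice,
$$\int A\,d\mu=\|T_\Q(f)\|^q_{L^q_{l^s}(\mu)},\qquad\Sigma(E)=\sum_{Q\in\Q}c_Q\av{f}_Q^q.$$

For the necessity, take any $E$ and any $0\leq h\in L^{\tilde p}(\sigma)$, and let $f=(M_\sigma h)^{1/q}$. By \eqref{doob}, $\|f\|^q_{L^p(\sigma)}\leq\tilde p'\|h\|_{L^{\tilde p}(\sigma)}$. By \eqref{power} with $\theta=1/q$, and by part (a) of the lemma for every $\Q$,
$$\int hW_E\,d\sigma\leq\sum_{Q\in\D}c_Q\av{f}_Q^q\leq2\|T(f)\|^q_{L^q_{l^s}(\mu)}\leq2\tilde p'C^q\|h\|_{L^{\tilde p}(\sigma)}.$$
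Hence $K\leq2\tilde p'C^q$.

For the sufficiency, fix $f$ and $\Q$. Take the sets given by part (b), with $E_Q=\emptyset$ for $Q\notin\Q$. By \eqref{power} with $\theta=q$, and H\"older's inequality,
$$\|T_\Q(f)\|^q_{L^q_{l^s}(\mu)}\leq\sum_{Q\in\Q}c_Q\av{f}_Q^q\leq\int(M_\sigma f)^qW_E\,d\sigma\leq K\|M_\sigma f\|^q_{L^p(\sigma)}.$$
Now \eqref{doob} and \eqref{finite} give $C^q\leq(p')^qK$.
\end{proof}

\begin{rem}\label{rem:credit2}
Part (a) of Lemma \ref{lem:key} adapts the telescoping used, with $t=2$, in the martingale proof of Fefferman's inequality; see \cite{Garsia} and \cite{Herz}. Summation by parts over the ancestors of a cube is also used in \cite{HV1}. The functions $w_Q$ in (b) come from the case of equality in H\"older's inequality. The same choice underlies \cite[Lemma 4.5]{CO}, a result credited there to Frazier and Jawerth and to Verbitsky. Sharing the mass of each cell among the sets that contain it is also the device of \cite{HL}, where the shares are found by solving a maximum flow problem.
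\end{rem}

\subsection{On point masses}

Theorem \ref{thm:sets} fails for general $\mu$ when $q<s<\infty$. Indeed, let $\mu=\sigma=\delta_0$, with $\lambda_Q=1$ for $N$ cubes containing the origin and $\lambda_Q=0$ otherwise. Then $C=N^{1/s}$ and $K=1$. The hypothesis can be dropped, however, if sets are replaced by functions, as in the generalized notion of sparseness of \cite{Rey} and \cite{HL}.

\begin{cor}
Theorem \ref{thm:sets} holds for every locally finite $\mu$, with the same constants, if $\mu(E_Q)$ is replaced in \eqref{sets} by $\int w_Q\,d\mu$, where $(w_Q)_Q$ ranges over the families of measurable functions with $0\leq w_Q\leq\chi_Q$ and $\sum_Qw_Q\leq1$.
\end{cor}

\begin{proof}
The proof of Lemma \ref{lem:key}(a) is unchanged with $w_Q$ in place of $\chi_{E_Q}$. Part (b) is replaced by \eqref{fractional}, which holds for every $\mu$. The proof of Theorem \ref{thm:sets} uses the sets in no other way.
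\end{proof}

\begin{thebibliography}{99}

\bibitem{CO09} Cascante, C.; Ortega, J.M.: On the boundedness of discrete Wolff potentials. Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{8} (2009), 309--331.

\bibitem{CO} Cascante, C.; Ortega, J.M.: Two-weight norm inequalities for vector-valued operators. Mathematika \textbf{63} (2017), 72--91. arXiv:1506.06901.

\bibitem{COV} Cascante, C.; Ortega, J.M.; Verbitsky, I.E.: On $L^p$--$L^q$ trace inequalities. J. London Math. Soc. \textbf{74} (2006), 497--511.

\bibitem{Dor} Dor, L.E.: On projections in $L_1$. Ann. of Math. \textbf{102} (1975), 463--474.

\bibitem{Garsia} Garsia, A.M.: Martingale inequalities: seminar notes on recent progress. W.A. Benjamin, 1973.

\bibitem{H1} H\"anninen, T.S.: Another proof of Scurry's characterization of a two weight norm inequality for a sequence-valued positive dyadic operator. arXiv:1304.7759.

\bibitem{Hthesis} H\"anninen, T.S.: Dyadic analysis of integral operators: median oscillation decomposition and testing conditions. Ph.D. thesis, University of Helsinki, 2015.

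\bibitem{H2} H\"anninen, T.S.: Equivalence of sparse and Carleson coefficients for general sets. arXiv:1709.10457.

\bibitem{HH} H\"anninen, T.S.; Hyt\"onen, T.P.: Operator-valued dyadic shifts and the $T(1)$ theorem. arXiv:1412.0470.

\bibitem{HHL} H\"anninen, T.S.; Hyt\"onen, T.P.; Li, K.: Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\leq q$ and $p>q$. arXiv:1412.2593.

\bibitem{HV1} H\"anninen, T.S.; Verbitsky, I.E.: Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\leq p<\infty$. arXiv:1706.08657.

\bibitem{HV2} H\"anninen, T.S.; Verbitsky, I.E.: On two-weight norm inequalities for positive dyadic operators. arXiv:1809.10800.

\bibitem{Herz} Herz, C.: Bounded mean oscillation and regulated martingales. Trans. Amer. Math. Soc. \textbf{193} (1974), 199--215.

\bibitem{HL} Honig, E.A.; Lorist, E.: Optimization algorithms for Carleson and sparse collections of sets. arXiv:2501.07943.

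\bibitem{LSU} Lacey, M.T.; Sawyer, E.T.; Uriarte-Tuero, I.: Two weight inequalities for discrete positive operators. arXiv:0911.3437.

\bibitem{LN} Lerner, A.K.; Nazarov, F.: Intuitive dyadic calculus: the basics. arXiv:1508.05639.

\bibitem{NTV} Nazarov, F.; Treil, S.; Volberg, A.: The Bellman functions and two-weight inequalities for Haar multipliers. J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{Rey} Rey, G.: Greedy approximation algorithms for sparse collections. Publ. Mat. \textbf{68} (2024).

\bibitem{Sawyer} Sawyer, E.T.: A characterization of a two-weight norm inequality for maximal operators. Studia Math. \textbf{75} (1982), 1--11.

\bibitem{Scurry} Scurry, J.: A characterization of two-weight inequalities for a vector-valued operator. arXiv:1007.3089.

\bibitem{Tanaka} Tanaka, H.: A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case. Potential Anal. \textbf{41} (2014), 487--499.

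\bibitem{V} Verbitsky, I.E.: Imbedding and multiplier theorems for discrete Littlewood--Paley spaces. Pacific J. Math. \textbf{176} (1996), 529--556.

\end{thebibliography}
\end{document}
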